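\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pleq}{\preccurlyeq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Nt}{\widetilde{N}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\sgn}{sgn}

\title{Linear-Sized Cholesky Factorizations\\ from Exact Schur Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee, Peng and Spielman that every
$n\times n$ symmetric diagonally dominant matrix is, after reordering, within a
constant factor of a product $LL^T$ in which $L$ is triangular and has $O(n)$
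nonzero entries. The proof performs block elimination exactly. Each piece that
the elimination splits off is replaced by one that comes from a bipartite graph,
and that graph is then sparsified.

Systems in the resulting factors can be solved in $O(n)$ work and
$O(\log n\log\log n)$ depth. This slightly improves the original depth bound,
and requires no auxiliary vertices.
\end{abstract}

\section{Introduction}

A real symmetric matrix $M$ is \emph{symmetric diagonally dominant} (SDD) if
$M_{vv}\ge\sum_{u\ne v}|M_{vu}|$ for every $v$. Graph Laplacians are the main
examples. The Cholesky factor of such a matrix can be dense even when the matrix
is sparse. Lee, Peng and Spielman \cite{LPS15} proved that this fill disappears
if one accepts a constant-factor approximation: there is always an approximate
factorization with $O(n)$ nonzero entries, and an approximate inverse that can
be applied in $O(n)$ work and $O(\log n\,(\log\log n)^2)$ depth.

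In this paper we give a simpler proof, of a slightly stronger statement. For
every $n$-dimensional SDD matrix $M$ we find an ordering of its indices, a
nonnegative diagonal matrix $D$, and a unit upper-triangular matrix $U$ with
$O(n)$ nonzero entries such that
\[
  \tfrac12 M\pleq U^TDU\pleq 2M
\]
(Theorem~\ref{thm:size}), and such that systems in $U$ and $U^T$ can be solved
in $O(n)$ work and $O(\log n\log\log n)$ depth (Theorem~\ref{thm:depth}). Taking
$L=U^TD^{1/2}$ gives the form in the abstract. These results contain Theorems
6.3 and 7.4 of \cite{LPS15}, the latter with an empty set of auxiliary vertices.
The matrix $M$ may be singular and may have off-diagonal entries of both signs.
The only external result we use is the sparsification theorem of Batson,
Spielman and Srivastava \cite{BSS12}, on which the original proof also rests.
The construction is deterministic and takes polynomially many arithmetic
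operations. We do not revisit the nearly-linear time algorithms of \cite{LPS15},
which build solvers of superlinear size.

The difficulty is the following. To finish in $O(\log n)$ rounds, one must
eliminate a constant fraction $F$ of the vertices at a time. If $C$ is the set of
remaining vertices, the corresponding rows of the block factor contain the matrix
$M_{FF}^{-1}M_{FC}$. Unless $F$ is an independent set, sparsifying $M$ need not
make this matrix sparse. The original proof truncates a power series for
$M_{FF}^{-1}$, analyzes the truncation error, and restricts the degrees in $F$
to control the fill in the powers.

We make $F$ independent instead. In Section~\ref{sec:block} we write exact
elimination as a decomposition of $M$ into a sum of positive semidefinite pieces,
one for each round, so that the pieces can be approximated separately. In
Section~\ref{sec:independent} we show that replacing $M_{FF}$ by a suitable
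diagonal matrix, while holding $M_{FF}^{-1}M_{FC}$ and $M_{CC}$ fixed, leaves the
matrix diagonally dominant (Lemma~\ref{lem:rewire}). This is the main new step.
The edges that meet $F$ now form a bipartite graph, and one application of
\cite{BSS12} makes the piece sparse. We add up the pieces in
Section~\ref{sec:size}.

To reduce the depth, \cite{LPS15} splits vertices of high degree, joins the
copies by expanders, and carries the added vertices through the factorization.
In Section~\ref{sec:depth} we observe that high degrees can be left alone. The
depth of a triangular solve is controlled by the number of rounds and the
logarithm of the number of paths in the graph of $U$, and Markov's inequality
keeps the latter small.

\section{Related Work}

The closest work is \cite{LPS15} and its successor by Kyng, Lee, Peng, Sachdeva
and Spielman \cite{KLP+16}. The latter extends the power series argument to block
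diagonally dominant matrices, which we do not treat, with approximation factor
$e^{3/4}$ and depth $O(\log^2 n)$. It also remarks, without proof, that the
methods of \cite[Section 7]{LPS15} can bring the depth to
$O(\log n\log\log n)$. We take several ideas from these papers: eliminating
strongly diagonally dominant sets, sparsifying to accuracy about $1/i^2$ in round
$i$, and passing over vertices at which some count exceeds twice its average.
They also observe that errors in the diagonal blocks of the factorization do not
accumulate.

Kyng and Sachdeva \cite{KS16} found a very simple approximate elimination
algorithm, which removes the vertices in random order and samples the fill.
Sachdeva and Zhao \cite{SZ23} simplified parallel block elimination by using
random walks to sample Schur complements. These algorithms run in nearly-linear
time, but their analyses use matrix concentration and lose logarithmic factors in
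the size. We know of no earlier proof of the linear bound other than that of
\cite{LPS15,KLP+16}.

In algebraic multigrid, the map $-M_{FF}^{-1}M_{FC}$ is known as ideal
interpolation, and approximating it by a sparse matrix is a standard goal
\cite{XZ17}. We choose $F$ by the majority coloring argument of Kreutzer, Oum,
Seymour, van der Zypen and Wood \cite{KOS+17}. Our way of adding numbers that
arrive at different times goes back to Golumbic \cite{Gol76}, and a similar use of
weighted trees appears in the work of Hoover, Klawe and Pippenger on bounding
fan-out \cite{HKP84}. We include the few lines of proof that we need from these
sources.

\section{Background}

We call the indices of a matrix \emph{vertices}. A matrix indexed by a subset of
the vertices is padded with zeros when it is added to or compared with a larger
one. We write $A\pleq B$ when $B-A$ is positive semidefinite. The notations
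$A\le B$ and $|A|$ are entrywise, $e_v$ is a standard basis vector, and $\one$ is
the all-ones vector.

Every SDD matrix $M$ is positive semidefinite, as it can be written with
nonnegative coefficients as
\begin{equation}\label{eqn:rankone}
 M=\sum_{u<v}|M_{uv}|\,b_{uv}b_{uv}^T
   +\sum_v\Bigl(M_{vv}-\sum_{u\ne v}|M_{vu}|\Bigr)e_ve_v^T,
 \qquad b_{uv}=e_u+\sgn(M_{uv})\,e_v .
\end{equation}

\begin{theorem}[\cite{BSS12}]\label{thm:BSS}
Let $A=\sum_j a_ja_j^T$ be a finite sum with $a_j\in\mathbb{R}^n$, and let
$0<\epsilon\le1$. There are weights $c_j\ge0$, only $O(n/\epsilon^2)$ of them
nonzero, such that $A\pleq\sum_jc_ja_ja_j^T\pleq(1+\epsilon)A$. They can be found
in deterministic polynomial time.
\end{theorem}

We denote by $\textsc{Sparsify}(M,\epsilon)$ the result of applying this theorem
to the sum \eqref{eqn:rankone}. It has $O(n/\epsilon^2)$ nonzero entries, it lies
between $M$ and $(1+\epsilon)M$, and it vanishes in every off-diagonal position
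in which $M$ does.

The \emph{work} of a computation is its number of arithmetic operations, each on
two real operands. Its \emph{depth} is the length of the longest chain of
dependent operations. For example, a sum of $k$ numbers has depth
$\lceil\log_2k\rceil$.

\section{Block Elimination as a Sum}\label{sec:block}

Let $A$ be positive semidefinite, and let $(F,C)$ be a partition of its vertices
for which $A_{FF}$ is positive definite. We allow $C$ to be empty. With
$P=-A_{FF}^{-1}A_{FC}$, define the \emph{eliminated part} and the \emph{Schur
complement} by
\begin{equation}\label{eqn:parts}
 \El(A,F)=\begin{bmatrix}I&-P\end{bmatrix}^T A_{FF}\begin{bmatrix}I&-P\end{bmatrix},
 \qquad
 \Sc(A,F)=A_{CC}-P^TA_{FF}P .
\end{equation}
Multiplying out gives
\begin{equation}\label{eqn:split}
 A=\El(A,F)+\Sc(A,F).
\end{equation}
The quadratic form of $\El(A,F)$ is nonnegative, and it vanishes on the vectors
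$z$ with $z_F=Pz_C$. So, for every $x\in\mathbb{R}^C$,
\begin{equation}\label{eqn:min}
 x^T\Sc(A,F)\,x=\min_{z:\,z_C=x}z^TAz,
 \quad\text{with the minimum attained at } z_F=Px .
\end{equation}
In particular, $0\pleq\Sc(A,F)\pleq A$.

If $A$ is sparse and $A_{FF}$ is diagonal, then \eqref{eqn:parts} presents
$\El(A,F)$ as the contribution of $|F|$ sparse rows to a factorization $U^TDU$.
The next lemma shows that sparsifying $A$ changes this contribution very little.

\begin{lemma}\label{lem:stable}
If $A\pleq\At\pleq(1+\epsilon)A$, then
$-\epsilon A\pleq\El(\At,F)-\El(A,F)\pleq\epsilon A$.
\end{lemma}

\begin{proof}
By \eqref{eqn:min}, $\Sc(A,F)\pleq\Sc(\At,F)\pleq(1+\epsilon)\Sc(A,F)$. Thus
both $\At-A$ and $\Sc(\At,F)-\Sc(A,F)$ lie between $0$ and $\epsilon A$. By
\eqref{eqn:split}, their difference is $\El(\At,F)-\El(A,F)$.
\end{proof}

\section{Making the Eliminated Set Independent}\label{sec:independent}

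Throughout this section, $M$ is an SDD matrix with positive diagonal.

\begin{definition}
A set of vertices $F$ is \emph{dominant} if every $v\in F$ satisfies
\[
 s_v:=\sum_{u\in F,\,u\ne v}|M_{vu}|\le\tfrac12M_{vv}.
\]
\end{definition}

In the language of \cite{LPS15}, such a set is $1$-strongly diagonally dominant.

\begin{lemma}\label{lem:subset}
Every set of vertices $T$ contains a dominant set of size at least $|T|/4$.
\end{lemma}

\begin{proof}
We follow \cite{KOS+17}. Regard $|M_{uv}|$ as the weight of an edge, and order
$T$. Going forwards, give each vertex a bit so that at most half of its weight to
earlier vertices of $T$ goes to vertices with the same bit. Going backwards, give
each vertex a second bit with the same property for later vertices. The pairs of
bits divide $T$ into four dominant sets. Take the largest.
\end{proof}

Given a dominant set $F$ with complement $C$, let $P=-M_{FF}^{-1}M_{FC}$, let
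$X$ be the diagonal matrix on $F$ with $X_{vv}=M_{vv}-s_v>0$, and define
\begin{equation}\label{eqn:rewire}
 \textsc{Rewire}(M,F)=\begin{bmatrix}X&-XP\\-P^TX&M_{CC}\end{bmatrix}.
\end{equation}
The inverse exists because $M_{FF}-X$ is SDD, so that $X\pleq M_{FF}$.

When $M$ is a Laplacian, $X_{vv}$ is the weight of the edges from $v$ to $C$, and
$P_{vu}$ is the probability that a random walk from $v$ first enters $C$ at $u$.
So \textsc{Rewire} deletes the edges inside $F$, and redistributes the weight
from each $v\in F$ to $C$ according to these probabilities. It turns out that
each vertex of $C$ receives exactly the weight that it had before.

\begin{lemma}\label{lem:rewire}
Let $F$ be dominant and let $N=\textsc{Rewire}(M,F)$. Then
\begin{enumerate}
\item[(a)] $N$ and $\Sc(M,F)$ are SDD,
\item[(b)] $\frac13\El(M,F)\pleq\El(N,F)\pleq\El(M,F)$, and
\item[(c)] $N\pleq2M$.
\end{enumerate}
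\end{lemma}

\begin{proof}
(a) Let $H$ be obtained from $M_{FF}$ by replacing each off-diagonal entry with
minus its absolute value. Then $H$ is symmetric and $H\one=X\one$. For $v\in F$
and $u\in C$, the equation $M_{FF}P=-M_{FC}$ gives
$M_{vv}|P_{vu}|\le|M_{vu}|+\sum_{w\in F,\,w\ne v}|M_{vw}||P_{wu}|$. That is,
\begin{equation}\label{eqn:entrywise}
 H|P|\le|M_{FC}| .
\end{equation}
Taking column sums,
\[
 \one^TX|P|=\one^TH|P|\le\one^T|M_{FC}| .
\]
So the rows of $N$ indexed by $C$ inherit diagonal dominance from those of $M$.
Next, let $r=|P|\one$, and let $r_v$ be its largest entry. Summing row $v$ of
\eqref{eqn:entrywise},
\[
 X_{vv}r_v\le(Hr)_v\le\sum_{u\in C}|M_{vu}|\le X_{vv}.
\]
Hence $|P|\one\le\one$, which is diagonal dominance for the rows of $N$ indexed
by $F$.

This also gives the standard fact that $\Sc(M,F)=M_{CC}+M_{CF}P$ is SDD. The
absolute values in row $u$ of $M_{CF}P$ sum to at most $\sum_{v\in F}|M_{uv}|$,
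and row $u$ of $M_{CC}$ is diagonally dominant with at least this much to spare.

(b) Let $R=M_{FF}-X$, whose diagonal entries are $s_v\le X_{vv}$. Each of the
matrices $R$, $2X-R$ and $M-R$ is SDD, and so
\[
 X\pleq M_{FF}\pleq3X\qquad\text{and}\qquad R\pleq M .
\]
As $-N_{FF}^{-1}N_{FC}=P$, we have
$\El(N,F)=\begin{bmatrix}I&-P\end{bmatrix}^TX\begin{bmatrix}I&-P\end{bmatrix}$,
and (b) follows.

(c) By \eqref{eqn:parts}, $\Sc(N,F)=M_{CC}-P^TXP=\Sc(M,F)+P^TRP$. For
$x\in\mathbb{R}^C$, let $z$ be the vector with $z_F=Px$ and $z_C=x$. By
\eqref{eqn:min},
\[
 x^TP^TRPx=z^TRz\le z^TMz=x^T\Sc(M,F)\,x .
\]
Thus $\Sc(N,F)\pleq2\Sc(M,F)$. Adding the upper bound in (b) gives $N\pleq2M$.
\end{proof}

\section{Factorizations of Linear Size}\label{sec:size}

The construction appears in Figure~\ref{fig:factor}. The sparsified matrices
supply the rows of $U$ and are then discarded: each round passes the exact Schur
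complement to the next. The sets $T_i$ matter only for the depth, and in this
section the reader may take $T_i=V_i$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
$(D,U)=\textsc{Factor}(M)$, where $M$ is an SDD matrix.
\begin{enumerate}
\item Set $M_1=M$, $U=I$ and $D=0$.
\item For $i=1,2,\dots$, as long as $M_i$ has a nonzero entry:
 \begin{enumerate}
 \item Delete the zero rows and columns of $M_i$. Let $V_i$ be the set of
   vertices that remain, and let $n_i=|V_i|$.
 \item Choose $T_i\subseteq V_i$ with $|T_i|\ge n_i/2$.
 \item Use Lemma~\ref{lem:subset} to find $F_i\subseteq T_i$ that is dominant in
   $M_i$ and has $|F_i|\ge n_i/8$. Let $C_i=V_i\setminus F_i$.
 \item Set $N_i=\textsc{Rewire}(M_i,F_i)$ and
   $\Nt_i=\textsc{Sparsify}(N_i,\epsilon_i)$, where $\epsilon_i=1/(60i^2)$.
 \item Set $D_{F_iF_i}=\frac{15}{8}(\Nt_i)_{F_iF_i}$ and
   $U_{F_iC_i}=\bigl((\Nt_i)_{F_iF_i}\bigr)^{-1}(\Nt_i)_{F_iC_i}$.
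 \item Set $M_{i+1}=\Sc(M_i,F_i)$.
 \end{enumerate}
\item Order the vertices as $F_1,F_2,\dots$, followed by those in no $F_i$.
\end{enumerate}
\end{minipage}}
\caption{Building $U$ and $D$ from exact Schur complements.}
\label{fig:factor}
\end{figure}

\begin{theorem}\label{thm:size}
Let $M$ be an $n$-dimensional SDD matrix. For every choice of the sets $T_i$,
\textsc{Factor} stops after $d=O(\log n)$ rounds. It returns a nonnegative
diagonal matrix $D$ and a matrix $U$ with $O(n)$ nonzero entries, unit
upper-triangular in the order of step 3, such that
\[
 \tfrac12M\pleq U^TDU\pleq2M .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rewire}(a) and induction, all the $M_i$ and $N_i$ are SDD, and
$M_i$ has positive diagonal after step 2(a). The $F_iF_i$ block of $N_i$ is
diagonal and positive definite, and hence so is that of $\Nt_i$. Therefore $D$ is
diagonal and nonnegative, and
\begin{equation}\label{eqn:count}
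 U_{F_iC_i}\text{ has at most }c\,i^4n_i\text{ nonzero entries},
\end{equation}
for an absolute constant $c$. As $C_i$ comes after $F_i$ in the order, $U$ is
unit upper-triangular. Since $n_i\le(7/8)^{i-1}n$, there are $O(\log n)$ rounds,
and the number of nonzero entries in $U$ is at most
\[
 n+cn\sum_{i\ge1}i^4(7/8)^{i-1}=O(n).
\]

It remains to check the approximation. Telescoping \eqref{eqn:split}, and
grouping the rows of $U$ by round, gives
\[
 M=\sum_{i=1}^d\El(M_i,F_i)
 \qquad\text{and}\qquad
 U^TDU=\frac{15}{8}\sum_{i=1}^d\El(\Nt_i,F_i).
\]
By Lemma~\ref{lem:rewire}(b), the sum $\sum_i\El(N_i,F_i)$ lies between $M/3$ and
$M$. By Lemma~\ref{lem:rewire}(c), $N_i\pleq2M_i\pleq2M$, and so
$\sum_i\epsilon_iN_i\pleq M/15$. Lemma~\ref{lem:stable} now yields
\[
 \frac4{15}M=\Bigl(\frac13-\frac1{15}\Bigr)M
 \pleq\sum_{i=1}^d\El(\Nt_i,F_i)\pleq\frac{16}{15}M .
\]
Multiplying by $15/8$ completes the proof.
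\end{proof}

\section{Solves in Linear Work and $O(\log n\log\log n)$ Depth}\label{sec:depth}

Substituting one block $F_i$ at a time solves systems in $U$ and $U^T$ in depth
$O(\log^2n)$. We do better by letting each sum begin before all of its terms are
known.

The \emph{graph} of a unit triangular matrix $U$ has an edge $v\to u$ whenever
$v\ne u$ and $U_{vu}\ne0$. By a \emph{path} we mean a directed path, and we count
a single vertex as a path with no edges.

\begin{lemma}\label{lem:paths}
Suppose that the graph of a unit triangular matrix $U$ has $K$ paths, each with at
most $d$ edges. Then systems in $U$ and in $U^T$ can be solved in depth at most
$2d+2+\log_2K$, with one multiplication and one addition per edge.
\end{lemma}

\begin{proof}
We first recall that numbers available at integer times $t_1,\dots,t_k$ can be
summed by a time $t$ with
\begin{equation}\label{eqn:merge}
 2^t\le2\sum_j2^{t_j}
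\end{equation}
(see \cite{Gol76}). As long as two of the numbers have the same time, replace them
by their sum, which is available one step later. This preserves $\sum_j2^{t_j}$.
Once the times are distinct, add the numbers in order of arrival. This finishes at
most one step after the last arrival, which proves \eqref{eqn:merge}.

To solve $Ux=b$, evaluate each sum $x_v=b_v+\sum_{v\to u}(-U_{vu})x_u$ in this
way, and let $t(v)$ be the time at which $x_v$ is known. The term $b_v$ is
available at time $0$ and the term for $u$ at time $t(u)+1$, so
\[
 2^{t(v)}\le4\Bigl(1+\sum_{v\to u}2^{t(u)}\Bigr).
\]
Unrolling this recurrence bounds $2^{t(v)}$ by a sum over the paths that start at
$v$, in which a path with $\ell$ edges contributes $4^{\ell+1}$. Hence
$2^{t(v)}\le4^{d+1}K$. The order of the operations depends only on the graph, and
so can be fixed in advance. The graph of $U^T$ is the reverse of that of $U$, and
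the same argument applies to it.
\end{proof}

To keep the number of paths small, we postpone the elimination of vertices at
which many paths end.

\begin{theorem}\label{thm:depth}
The sets $T_i$ in Theorem~\ref{thm:size} can be chosen so that systems in $U$ and
$U^T$ can be solved in $O(n)$ work and $O(\log n\log\log n)$ depth.
\end{theorem}

\begin{proof}
Consider the graph of $U$ at the start of round $i$. Let $K_i$ be its number of
paths, so that $K_1=n$, and let $p_i(v)$ be the number of these that end at $v$.
Choose
\[
 T_i=\{v\in V_i:\ p_i(v)\le2K_i/n_i\}.
\]
As $\sum_vp_i(v)=K_i$, Markov's inequality gives $|T_i|\ge n_i/2$.

The edges added in round $i$ go from $F_i$ to $C_i$, and no edge leaves a vertex
of $C_i$ until a later round. So every new path consists of an old path that ends
in $F_i\subseteq T_i$, followed by one new edge. By \eqref{eqn:count},
\[
 K_{i+1}\le K_i+c\,i^4n_i\cdot\frac{2K_i}{n_i}=(1+2c\,i^4)K_i .
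\]
After all $d=O(\log n)$ rounds,
\[
 \log_2K_{d+1}\le\log_2n+d\log_2(1+2c\,d^4)=O(\log n\log\log n).
\]
A path contains at most one edge from each round, so Lemma~\ref{lem:paths}
finishes the proof.
\end{proof}

The counts $p_i(v)$ can be updated as the edges are added, so \textsc{Factor}
takes polynomially many operations with this choice of the $T_i$. We close with
the usual consequence for linear systems. Here $\dagger$ denotes the
pseudoinverse, and $\|x\|_M=(x^TMx)^{1/2}$.

\begin{corollary}
Let $M$ be an $n$-dimensional SDD matrix with $m$ nonzero entries. The operator
$Z=U^{-1}D^\dagger U^{-T}$ can be applied in $O(n)$ work and
$O(\log n\log\log n)$ depth. If $M$ is nonsingular, then
$\frac12M^{-1}\pleq Z\pleq2M^{-1}$. In all cases, given $b=Mx^*$ and
$0<\epsilon\le1/2$, one can use $Z$ to find an $x$ with
$\|x-x^*\|_M\le\epsilon\|x^*\|_M$ in $O((m+n)\log\epsilon^{-1})$ work and
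$O(\log n\log\log n\log\epsilon^{-1})$ depth.
\end{corollary}

\begin{proof}
The first two claims are immediate from Theorems \ref{thm:size}
and~\ref{thm:depth}. For the last, note that $\Mt=U^TDU$ has the same range as
$M$ and satisfies $\Mt Z\Mt=\Mt$. Hence
$M^{1/2}ZM^{1/2}=M^{1/2}\Mt^\dagger M^{1/2}$, and the eigenvalues of this matrix
on the range of $M$ lie in $[1/2,2]$. Starting from $x=0$, each step
$x\leftarrow x+\frac12Z(b-Mx)$ therefore multiplies $\|x-x^*\|_M$ by at most
$3/4$.
\end{proof}

\end{document}
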